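# Light-front zero modes of the twist-3 distribution amplitude of a pseudoscalar meson for general and dynamically generated vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the light-front zero modes of the twist-3 distribution amplitude of a pseudoscalar meson, first for arbitrary pseudoscalar and axial vertex functions with a Nakanishi-type representation, and then for all solutions of the Feynman-gauge ladder Bethe–Salpeter equation below twice the critical coupling. For these solutions the representation is proved rather than assumed. A zero mode occurs if and only if a contact interaction is added, and its weight is a vacuum susceptibility at half the ladder coupling. For massless quarks the pure ladder amplitude is singular at the end points, with an exponent between $1/2$ and $1/\sqrt2$ for every kernel in our class.

**Keywords:** Twist-3 distribution amplitude · Light-front zero mode · Bethe–Salpeter equation

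## 1 Introduction

Meson distribution amplitudes (DAs) carry the nonperturbative information in factorized exclusive amplitudes [1]. Light-front (LF) dynamics computes them from constituents with positive longitudinal momenta. Beyond leading twist this can miss zero modes, which are terms supported where a longitudinal momentum vanishes [2].

Choi and Ji [3] studied this problem for the pseudoscalar twist-3 DA. They found a zero mode in a covariant Bethe–Salpeter (BS) model with a multipole vertex. In the Gaussian light-front quark model (LFQM) they found none, and obtained a flat DA in the chiral limit. They asked what happens for other vertices, such as the symmetric product ansatz of Ref. [4]. Later work treated further currents, heavy mesons and general radial wave functions [5,6], still with a prescribed vertex or wave function. Product form factors also appear in nonlocal chiral quark models [7].

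Dynamical vertices have been studied by other methods. Dyson–Schwinger calculations reconstruct this DA from moments and argue from ultraviolet dominance that zero modes are unimportant [8]. Minkowski-space solutions of the fermionic ladder equation take Nakanishi's representation [9] as an ansatz [10]. We know of no proof of that representation for this equation, or of a criterion for a zero mode in terms of the interaction.

The purpose of this work is to supply both. The DA $\phi\equiv\phi^{\mathcal P}_{3;M}$ of a meson of mass $M$ is defined at $z^2=0$ by

$$
\langle0|\bar q(z)i\gamma_5q(-z)|M(P)\rangle=\mathcal J\int_0^1dx\,e^{i(2x-1)P\cdot z}\phi(x),\tag{1}
$$

where $\mathcal J=f_M\mu_M$ is assumed nonzero. In Sec. 2 we obtain its zero modes for a general vertex, which answers the question of Ref. [3]. Section 3 contains the main result, for vertices that solve the BS equation. Section 4 treats the chiral limit. As in Ref. [3], the quark masses are constant and no Wilson line is included.

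## 2 Manifestly Covariant Model

The quark and antiquark have masses $m_1,m_2>0$ and momenta $p$ and $k=P-p$. We put $D_1=m_1^2-p^2$ and $D_2=m_2^2-k^2$, and assume $0<M<m_1+m_2$.

The loop integral $\int_p=\int d^4p/[i(2\pi)^4]$ is taken in the rest frame on the contour $p=\eta P+q$, with $\eta=m_1/(m_1+m_2)$ and $q^0=iq_4$. With $q^2$ Euclidean,

$$
\begin{aligned}
D_1&=q^2-2i\eta Mq_4+m_1^2-\eta^2M^2,\\
D_2&=q^2+2i(1-\eta)Mq_4+m_2^2-(1-\eta)^2M^2 .
\end{aligned}\tag{2}
$$

Thus $\mathrm{Re}\,D_i\ge c(1+q^2)$. The letter $c$ denotes various positive constants.

We take the vertex $\Gamma=\gamma_5(E+\not p\,F_1+\not k\,F_2)$. The BS amplitude is

$$
\chi=\frac{(\not p+m_1)\Gamma(-\not k+m_2)}{D_1D_2}=\gamma_5(\chi_0+\not p\,\chi_1+\not k\,\chi_2+\text{tensor}),
$$

where

$$
\begin{aligned}
D_1D_2\chi_0&=(p\cdot k+m_1m_2)E-(m_2p^2+m_1p\cdot k)F_1-(m_1k^2+m_2p\cdot k)F_2,\\
D_1D_2\chi_1&=-m_2E+m_1m_2F_1+k^2F_2,\\
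D_1D_2\chi_2&=-m_1E+p^2F_1+m_1m_2F_2 .
\end{aligned}\tag{3}
$$

Since $2p\cdot k=M^2-m_1^2-m_2^2+D_1+D_2$, the numerators are affine in $D_1,D_2$. With $\Phi=(E,F_1,F_2)^T$ we therefore have

$$
\begin{pmatrix}\chi_0\\\chi_1\\\chi_2\end{pmatrix}=\Big(\frac{C_1}{D_1}+\frac{C_2}{D_2}+\frac{C_3}{D_1D_2}\Big)\Phi,\qquad
C_1=\begin{pmatrix}\frac12&-\frac{m_1}2&m_1-\frac{m_2}2\\0&0&-1\\0&0&0\end{pmatrix}.\tag{4}
$$

The matrix $C_2$ follows from $C_1$ by exchanging the labels 1 and 2. The matrix $C_3$ is constant, and its first entry is $\Delta/2$ with $\Delta=M^2-(m_1-m_2)^2$.

We consider vertices of the form

$$
\Phi=\int d\mu(a,b)\,e^{-aD_1-bD_2},\tag{5}
$$

where $\mu$ is a finite $\mathbb C^3$-valued measure on $a,b\ge0$. This is the exponential form of Nakanishi's representation. It includes Gaussians and all denominators $[\gamma+(1-y)D_1+yD_2]^{-n}$ with $\gamma>0$. We write $s=a+b$ and $y=b/s$.

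Division by $D_1$ spreads the mass at $(a,b)$ along the half-line $(a+t,b)$ with measure $dt$. Call this operation $L_1$. Define $L_2$ likewise, and put $L_3=L_1L_2$. Then $(\chi_0,\chi_1,\chi_2)$ has the form (5), with the measure $\hat\chi=\sum_jC_jL_j\mu$. We denote its variables by $(A,B)$, with $S=A+B$ and $x=B/S$. Completing the square gives

$$
AD_1+BD_2=S[\omega(x)-(p-xP)^2],\qquad \omega(x)=(1-x)m_1^2+xm_2^2-x(1-x)M^2,\tag{6}
$$

and $\omega\ge\omega_0>0$ on $[0,1]$.

Up to a constant phase, the moments of Eq. (1) are $4N_c\int_p(p^+/P^+)^n\chi_0$. After the shift $p\to p+xP$, positive powers of $p^+$ integrate to zero by rotational symmetry. Hence

$$
\mathcal J\phi(x')=\frac{N_c}{4\pi^2}\int_{S>S_0}d\hat\chi_0(A,B)\,\frac{e^{-S\omega(x)}}{S^2}\,\delta(x'-x).\tag{7}
$$

Here $S_0>0$ is a proper-time cutoff. It makes all moments absolutely convergent and can be removed whenever Eq. (7) converges at $S_0=0$. We write $\int^{\rm reg}_p$ for loops cut off in this way.

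The zero modes can now be read off. The term $L_3\mu$ has a density in $(A,B)$, so it gives an integrable function of $x$. In $L_1\mu$ we have $x=b/(s+t)$. This is strictly monotonic in $t$ if $b>0$, and again gives an integrable function. If $b=0$, the whole half-line contributes at $x=0$. The part of $\mu$ on $b=0$ represents $\lim_{D_2\to\infty}\Phi$, by dominated convergence. The same argument applies to $L_2\mu$.

**Result 1.** *For every vertex of the form (5),*

$$
\phi(x)=\phi_{\rm val}(x)+Z_1\delta(x)+Z_2\delta(1-x),\tag{8}
$$

*where $\phi_{\rm val}$ is integrable and*

$$
\mathcal JZ_1=2N_c\int_p^{\rm reg}\frac1{D_1}\lim_{D_2\to\infty}\big[E-m_1F_1+(2m_1-m_2)F_2\big].\tag{9}
$$

*The weight $Z_2$ follows by exchanging 1 and 2.*

That a tadpole is supported at $p^+=0$ is an old observation [2]. Equation (9) identifies the tadpole for a general vertex.

For a pure $\gamma_5$ vertex and $S_0=0$, changing variables from $t$ to $x$ gives

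$$
\mathcal J\phi_{\rm val}=\frac{N_c}{8\pi^2}\int d\mu\left[\frac{\theta(y-x)}be^{-b\omega/x}+\frac{\theta(x-y)}ae^{-a\omega/(1-x)}+\Delta\int_{S_x}^\infty\frac{dS}Se^{-S\omega}\right].\tag{10}
$$

Here $\omega=\omega(x)$ and $S_x=\max\{b/x,\,a/(1-x)\}$. The first term is omitted for $b=0$, and the second for $a=0$.

Three examples follow, each with $\Lambda>m_1,m_2$.

- The multipole $E=g/(\Lambda^2-p^2)^2$ of Ref. [3] has $Z_2=0$ and
$$
\mathcal JZ_1=\frac{N_cg}{8\pi^2}\,\frac{\Lambda^2-m_1^2-m_1^2\ln(\Lambda^2/m_1^2)}{(\Lambda^2-m_1^2)^2}.
$$
- The symmetric sum $E\propto(\Lambda^2-p^2)^{-1}+(\Lambda^2-k^2)^{-1}$ of Ref. [4] has zero modes at both ends.
- The symmetric product $E\propto(\Lambda^2-p^2)^{-1}(\Lambda^2-k^2)^{-1}$ has **no zero mode**.

## 3 Application to the Ladder Bethe–Salpeter Model

We now let the vertex be determined by

$$
\Gamma(p)=E_0\gamma_5-\frac\lambda4\int_{p'}V(p-p')\,\gamma^\mu\chi(p')\gamma_\mu .\tag{11}
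$$

The ordinary Feynman-gauge ladder equation has $E_0=0$. A pseudoscalar contact interaction of strength $G$ gives the constant

$$
E_0=G\int_p^{\rm reg}\chi_0=\frac{G\mathcal J}{4N_c}.\tag{12}
$$

We first treat $E_0$ as an arbitrary number and impose Eq. (12) at the end.

For Euclidean momentum $\ell$ we assume

$$
V(\ell)=\int d\nu(\tau)\,e^{-\tau\ell^2}\le\frac c{(1+\ell^2)^2},\tag{13}
$$

where $\nu\ne0$ is a positive measure on $\tau>0$. This covers a massive gluon with Pauli–Villars subtraction or monopole form factors, and Gaussian kernels. It implies $\int d\nu\,\tau^{-\beta}<\infty$ for $0\le\beta<2$.

The contraction in Eq. (11) multiplies the pseudoscalar part by $-4$ and the axial part by $2$, and removes the tensor part. Every pseudoscalar solution therefore has the Dirac structure of Sec. 2. By a solution we mean one that is continuous on the contour (2) and is $o(|q|^{3/2})$ at infinity. This includes all bounded solutions.

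For functions of a real Euclidean momentum, define

$$
T_ih(p)=\int_{p'}V(p-p')\frac{h(p')}{D_i(p')}.
$$

Let $\lambda_i$ be the infimum of the couplings $g>0$ for which $h=gT_ih$ has a nonzero bounded solution. For equal masses and $P=0$, this is the equation for $E$. Thus $\lambda_i$ is the critical coupling at which the $q_i\bar q_i$ pseudoscalar becomes massless.

**Result 2.** *Let $0\le\lambda<2\min(\lambda_1,\lambda_2)$. Every solution of Eq. (11), whether a ground state or an excited state, has the representation (5). Its zero modes are*

$$
Z_i=\frac G2\,\Pi_i\Big(\frac\lambda2\Big),\qquad \Pi_i(g)=\sum_{n\ge0}g^n\int_p^{\rm reg}\frac{T_i^n1}{D_i},\tag{14}
$$

*where $0<\Pi_i(\lambda/2)<\infty$. In particular, zero modes are present if and only if $G\ne0$.*

We derive this in five steps. Let $X$ be the space of finite measures $\mu$ with the total variation norm, and let $\mathrm{spr}$ denote the spectral radius.

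**(i) The equation for the measure.** Put $\rho=\tau/(S+\tau)$ and $\bar\rho=1-\rho$. By Eq. (6), convolution of $e^{-AD_1-BD_2}$ with $e^{-\tau\ell^2}$ gives

$$
W e^{-\rho(AD_1+BD_2)},\qquad W=\frac{e^{-\bar\rho S\omega(x)}}{16\pi^2(S+\tau)^2}.
$$

A factor $p$ under the integral becomes $\rho p+\bar\rho xP$, and $k$ becomes $\rho k+\bar\rho(1-x)P$. The kernel therefore acts on a point mass with vector weight $v$ as

$$
\mathcal V\,v\delta_{(A,B)}=\int d\nu\,W\,Nv\,\delta_{(\rho A,\rho B)},\qquad
N=\begin{pmatrix}1&0&0\\0&-\frac{\rho+\bar\rho x}2&-\frac{\bar\rho(1-x)}2\\0&-\frac{\bar\rho x}2&-\frac{1-\bar\rho x}2\end{pmatrix}.\tag{15}
$$

For vertices of the form (5), Eq. (11) reads

$$
\mu=E_0\,e\,\delta_{(0,0)}+\lambda K\mu,\qquad K=K_1+K_2+K_3,\qquad K_j=\mathcal VC_jL_j,\tag{16}
$$

with $e=(1,0,0)^T$.

For $K_1$ and $K_2$ the integral over $t$ is bounded by $c\int_s^\infty dS/(S+\tau)^2$. For $K_3$ there is an extra factor of at most $S$. With $\zeta=\bar\rho S$ we have $S\,dS/(S+\tau)^2=d\zeta/(S+2\tau)$, and $e^{-\omega_0\zeta}$ is integrable. In all three cases,

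$$
\|K_jv\delta_{(a,b)}\|\le c|v|\int\frac{d\nu(\tau)}{s+\tau}.\tag{17}
$$

Each $K_j$ is thus bounded on $X$, and the bound tends to zero as $s\to\infty$.

**(ii) The operators $1-\lambda K_1$ and $1-\lambda K_2$ are invertible.** On $e^{-sD_1}$, the operator $T_1$ acts as the positive kernel

$$
\delta_s\mapsto\int d\nu\int_s^\infty dS\,\frac{e^{-\bar\rho Sm_1^2}}{16\pi^2(S+\tau)^2}\,\delta_{\rho S}.\tag{18}
$$

We use the Krein–Rutman theorem in the following form [11]. If $\Omega$ is compact, the adjoint of a positive operator on $C(\Omega)$ has a positive eigenmeasure whose eigenvalue is the spectral radius.

Take $\Omega=[0,\infty]$, with the kernel equal to zero at infinity. If $\mathrm{spr}\,T_1>0$, the eigenmeasure has no mass at infinity. Its Laplace transform is then a bounded solution of $h=gT_1h$ with $g=1/\mathrm{spr}\,T_1$. Hence $\mathrm{spr}\,T_1\le1/\lambda_1$ on measures.

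A step of $K_1$ changes $s$ exactly as in Eq. (18), and changes $b$ to $b'=\rho b$. Since $\omega(x)\ge m_1^2-cx$ and $\bar\rho Sx=b-b'$, its weight $W$ exceeds the weight in Eq. (18) by at most the factor $e^{c(b-b')}$. Over successive steps these factors telescope to at most $e^{cb}$.

The matrix $NC_1$ is bounded and upper triangular, with diagonal $(\frac12,0,\frac12\bar\rho x)$. A product of $n$ such matrices has norm at most $cn^22^{-n}$. On the invariant subspace of measures supported in $b\le L$, it follows that

$$
\|K_1^n\|\le c\,e^{cL}n^22^{-n}\|T_1^n\|.
$$

On the quotient by this subspace, the norm of $K_1$ tends to zero as $L\to\infty$, by Eq. (17). The same reasoning applies to $K_2$, so

$$
\mathrm{spr}\,(\lambda K_i)\le\frac{\lambda}{2\lambda_i}<1,\qquad i=1,2.\tag{19}
$$

**(iii) The operators $K_3$ and $K_1K_2$ are compact.** Restrict $\tau$ to $[1/n,n]$ and insert a continuous cutoff at $S\sim n$. By the estimates in (i), this changes each $K_j$ by an amount whose norm vanishes as $n\to\infty$. It therefore suffices to treat the truncated operators.

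For these, the initial point $(a,b)$ ranges over a compact set, and $\mathcal V$ is bounded on finite measures. Compactness follows if the measure just before the last $\mathcal V$ is norm-continuous in $(a,b)$. Indeed, the image of the unit ball then lies in the closed absolutely convex hull of a compact set.

For $K_3$ this measure is Lebesgue measure on a translated quadrant, multiplied by the cutoff, so continuity is clear. For $K_1K_2$, at fixed inner $\tau$, it is the image of a bounded continuous density under

$$
(t,t')\mapsto\big(\rho a+t',\ \rho(b+t)\big),\qquad\rho=\frac\tau{a+b+t+\tau}.
$$

This map is injective. The modulus of its Jacobian is $\tau(a+\tau)/(a+b+t+\tau)^2$, which is bounded below, even for $a=0$ or $b=0$. The image thus has a uniformly bounded density with uniformly bounded support. At almost every point this density is continuous in $(a,b)$. Dominated convergence gives norm continuity, also after integration over $\tau$.

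We now write

$$
1-\lambda K=(1-\lambda K_1)(1-\lambda K_2)-\lambda K_3-\lambda^2K_1K_2 .\tag{20}
$$

This is an invertible operator plus a compact one. Hence $1-\lambda K$ is Fredholm of index zero on $X$.

**(iv) Every solution lies in $X$.** Let $Y$ be the space of continuous, rotationally covariant vertices $\gamma_5(E+\not F)$ that are $o(|q|^{3/2})$, with norm $\sup|\Gamma|/(1+|q|)^{3/2}$.

For $\Gamma\in Y$ we have $|\chi|\le c\|\Gamma\|(1+|q|)^{-1/2}$, so $\chi\in L^9$. Also $V\in L^{9/8}$. By Hölder's inequality, the convolution maps the unit ball of $Y$ to a bounded and uniformly equicontinuous family. The Arzelà–Ascoli theorem and the weight in the norm then show that the ladder operator is compact on $Y$. Thus $1-\lambda K$ has index zero on $Y$ too.

Equation (5) defines a continuous map $X\to Y$, which intertwines the two ladder operators by Fubini's theorem. The map has two further properties.

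- *It is injective.* The vectors $p,k$ are independent for $\mathbf q\neq0$, so $\Gamma$ determines $\Phi$ on the contour. The function $\Phi$ is holomorphic for $\mathrm{Re}\,D_i>0$, and $D_1,D_2$ are independent affine functions of $q^2,q_4$. If $\Phi$ vanishes on the contour, it vanishes identically, and then $\mu=0$.
- *Its range is dense.* The range contains $e^{-sq^2+i\beta q_4}$ multiplied by $\gamma_5$, $\gamma_5\!\not P$ or $\gamma_5\!\not q$, for an open set of $(s,\beta)$. A continuous functional on $Y$ is a rotationally covariant measure. If it annihilates these functions, analyticity makes its Fourier–Laplace transforms vanish for all $s>0$ and all real $\beta$. The functional is then zero.

Let $n_X,n_Y$ be the dimensions of the kernels of $1-\lambda K$ on the two spaces. Injectivity gives $n_X\le n_Y$. By density, restriction maps the kernel of the adjoint on $Y^*$ injectively into that on $X^*$. Since both indices vanish, $n_Y\le n_X$.

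The two kernels therefore coincide, and so do the solvability conditions for a source in $X$. Every solution of Eq. (11) consequently lies in $X$.

**(v) The zero modes.** Let $\mu^0$ be the part of $\mu$ on $b=0$. Neither $K_2$ nor $K_3$ puts mass on this axis, and $K_1$ preserves the condition $b>0$. Restricting Eq. (16) to the axis gives the closed equation

$$
\mu^0=E_0\,e\,\delta_{(0,0)}+\lambda K_1\mu^0 .
$$

By Eq. (19) it has a unique solution. On the axis we have $\omega=m_1^2$ and $NC_1e=e/2$, so

$$
\lim_{D_2\to\infty}F_{1,2}=0,\qquad\lim_{D_2\to\infty}E=E_0\sum_{n\ge0}\Big(\frac\lambda2\Big)^nT_1^n1 .\tag{21}
$$

The series represents a finite positive measure. Inserting Eqs. (21) and (12) into Eq. (9) gives Eq. (14) for $i=1$. The case $i=2$ is symmetric, and Result 2 is proved.

The factor $1/2$ comes from $p\cdot k=(D_1+D_2)/2+\text{const}$. Only one of these two terms cancels the antiquark propagator. Without a contact term, a zero mode would have to solve the massless-pion equation at half the actual coupling. Below $2\lambda_i$ that is impossible.

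At fixed couplings and cutoff, $Z_i$ depends neither on the meson state nor on the mass of the other quark. For $\lambda=0$, the Nambu–Jona-Lasinio gap equation $m_i=m_i^{\rm cur}+Gm_i\Pi_i(0)$ gives $Z_i=(m_i-m_i^{\rm cur})/2m_i$. This is analogous to the known connection between the condensate and the $\delta(x)$ term of the parton distribution $e(x)$ [12].

## 4 Results in the Chiral Limit

Following Ref. [3], we take the chiral limit to mean vanishing constituent masses. We set $m_1=m_2=M=0$ in Eqs. (7) and (16). The amplitude $E$ then decouples from $F_1,F_2$ and alone determines $\phi$.

### 4.1 Prescribed vertices and the LFQM

Let $\mu\ge0$, $\int d\mu/s<\infty$ and $S_0=0$. Let $w$ be the normalized distribution of $y$ under $d\mu/s$. Equations (9) and (10) give

$$
\phi(x)=\frac12\int dw(y)\left[\frac{\theta(y-x)}y+\frac{\theta(x-y)}{1-y}\right].\tag{22}
$$

The first term means $\delta(x)$ at $y=0$, and the second means $\delta(1-x)$ at $y=1$. The second Gegenbauer moment is

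$$
a_2=5\int_0^1dx\,C_2^{1/2}(2x-1)\,\phi(x)=\frac52\int dw(y)\,(2y-1)^2\ge0 .
$$

Hence $\phi=1$ if and only if $w$ is concentrated at $y=1/2$, that is, if and only if $E$ depends only on $p^2+k^2$.

The product ansatz has uniform $w$ and gives $\phi=-\frac12\ln[x(1-x)]$. The multipole gives $\phi=\frac12+\frac12\delta(x)$. Thus the effective zero-mode operator of Ref. [3], which acts in the valence region, restores the integral of the multipole DA but not its shape.

For comparison, consider the LFQM formula of Ref. [3] with any radial function $f(M_0)$. Changing variables from $\mathbf k_\perp^2$ to the free invariant mass $M_0^2$ gives

$$
\phi_{\rm LFQM}(x)\propto\int_{m_1^2/x+m_2^2/(1-x)}^\infty dM_0^2\,\sqrt{\frac{\epsilon_1\epsilon_2}{M_0}\big[M_0^2-(m_1-m_2)^2\big]}\;f(M_0),
$$

where $\epsilon_i$ are the constituent energies in the pair's rest frame. The variable $x$ enters only through the lower limit. The flat chiral limit is therefore a kinematical property of the LFQM.

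### 4.2 The ladder vertex

We now take $G=0$ and any $S_0>0$. At $P=0$ the equation for $E$ is of Goldstein's type [13]. The Fourier transform of the kernel defines a potential in the variable $u=\ln r$:

$$
U(u)=r^2\int d\nu(\tau)\,\frac{e^{-r^2/4\tau}}{16\pi^2\tau^2}.\tag{23}
$$

Equation (13) implies $0<U\le c_\varepsilon e^{-(2-\varepsilon)|u|}$ for every $\varepsilon>0$.

**Result 3.** *The massless equation has a positive solution $\mu$ at the coupling $\lambda$ for which the lowest eigenvalue of $-\partial_u^2-\lambda U$ is $-1$. No positive solution has a zero mode. Let $-\kappa_*^2$ be the lowest eigenvalue of $-\partial_u^2-\frac\lambda2U$. For every positive solution and $0<\sigma<1$,*

$$
\int_0^1dx\,x^{-\sigma}\phi(x)<\infty\iff\sigma<1-\kappa_*,\qquad\text{and}\qquad\frac12<\kappa_*<\frac1{\sqrt2}.\tag{24}
$$

In this sense of moments, $\phi$ behaves as $x^{-\kappa_*}$. In particular it is unbounded. The same holds at $x=1$.

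**(i) Existence and absence of zero modes.** The operator $K=K_1+K_2$ is now positive and still obeys Eq. (17). Choose $\tau_0$ with $\nu((0,\tau_0])>0$. Every point of the set $s\le\tau_0$ sends a mass bounded away from zero back into that set, so $\mathrm{spr}\,K>0$. The Krein–Rutman theorem, applied to the one-point compactification of the quadrant, gives $\mu=\lambda K\mu$ with $\mu\ge0$.

The operators $K_1$ and $K_2$ act identically on the distribution of $s$. Any positive solution therefore satisfies $\|(\lambda K_1)^j\mu\|=2^{-j}\|\mu\|$, and so

$$
\mu=\sum_{j\ge0}(\lambda K_1)^j\lambda K_2\mu .\tag{25}
$$

No term has mass on $b=0$. Hence $Z_1=0$, and similarly $Z_2=0$.

**(ii) Reduction of the moments.** Let $n_\sigma$ and $\xi$ be the distributions of $s$ under $b^{-\sigma}\mu$ and $b^{-\sigma}\lambda K_2\mu$, respectively. After a $K_2$ step we have $b'\ge\rho t$. Together with

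$$
\int_0^\infty dt\,t^{-\sigma}(t+s+\tau)^{\sigma-2}=\frac1{(1-\sigma)(s+\tau)},
$$

this gives $\|\xi\|\le c\int d\nu\,\tau^{-1-\sigma}<\infty$. A $K_1$ step multiplies $b$ by $\rho$, so Eq. (25) becomes

$$
n_\sigma=\sum_{j\ge0}\Big(\frac\lambda2\mathcal T_\sigma\Big)^j\xi,\qquad
\mathcal T_\sigma\delta_s=\int d\nu\int_s^\infty\frac{dS\,\rho^{-\sigma}}{16\pi^2(S+\tau)^2}\,\delta_{\rho S}.\tag{26}
$$

By Eq. (7), the moment in Eq. (24) is proportional to

$$
\int d\mu\int_{\max(s,S_0)}^\infty dS\,S^{\sigma-2}\big[b^{-\sigma}+(b+S-s)^{-\sigma}\big].
$$

The second term is finite. The first is a multiple of $\int dn_\sigma\max(s,S_0)^{\sigma-1}$, which is finite if $\|n_\sigma\|$ is. The converse follows from $n_\sigma=\xi+\frac\lambda2\mathcal T_\sigma n_\sigma$ and $\|\mathcal T_\sigma\delta_s\|\le c\max(s,S_0)^{\sigma-1}$. The moment is thus finite exactly when the series (26) has finite mass.

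**(iii) Transformation to position space.** Put $\kappa=1-\sigma$, now allowing $\sigma=0$. For a finite positive measure $n$ on $s>0$, define

$$
\psi_n(u)=r^\kappa\int dn(s)\int_s^\infty dS\,S^{\sigma-2}e^{-r^2/4S}.
$$

The integrand solves the radial heat equation in $4-2\sigma$ dimensions. Consequently

$$
\psi_n=g_\kappa\Big[r^{\kappa+2}\int dn(s)\,s^{\sigma-2}e^{-r^2/4s}\Big],\qquad g_\kappa(u,u')=\frac{e^{-\kappa|u-u'|}}{2\kappa},
$$

where $g_\kappa=(\kappa^2-\partial_u^2)^{-1}$. If $n$ is replaced by $\mathcal T_\sigma n$, the identity $1/(\rho S)=1/S+1/\tau$ turns the bracket into $U\psi_n$. Moreover, $e^{\kappa u}\psi_n$ increases to a fixed multiple of $\|n\|$ as $u\to\infty$. Therefore

$$
\psi_{\mathcal T_\sigma n}=g_\kappa U\psi_n,\qquad\|\mathcal T_\sigma n\|=c_\kappa\int du\,e^{\kappa u}U\psi_n .\tag{27}
$$

Introduce the Birman–Schwinger operator $R_\kappa=U^{1/2}g_\kappa U^{1/2}$ on $L^2(\mathbb R)$ [14]. It is compact and nonnegative, and its kernel is strictly positive. Its largest eigenvalue $\|R_\kappa\|$ is therefore simple, and is the only eigenvalue with a positive eigenfunction. The lowest eigenvalue of $-\partial_u^2-gU$ is $-\kappa^2$ exactly when $g\|R_\kappa\|=1$.

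For $\sigma=0$, the distribution $n_0$ of $s$ obeys $n_0=\lambda\mathcal T_0n_0$. Since $\psi_{n_0}\le ce^{-u}$, the function $U\psi_{n_0}$ is integrable, and Eq. (27) shows that $\psi_{n_0}$ is bounded. Thus $U^{1/2}\psi_{n_0}$ is a positive $L^2$ eigenfunction of $R_1$. This gives $\lambda\|R_1\|=1$, the stated coupling.

For $0<\sigma<1$, Eq. (27) gives

$$
\|\mathcal T_\sigma^{j+1}\xi\|=c_\kappa\big\langle U^{1/2}e^{\kappa u},\,R_\kappa^j\,U^{1/2}\psi_\xi\big\rangle .
$$

Both vectors are positive and square integrable, because $\kappa<1$ and $\psi_\xi\le ce^{-\kappa u}$. The right side is therefore asymptotic to a positive multiple of $\|R_\kappa\|^j$. The series (26) has finite mass exactly when $\|R_\kappa\|<2\|R_1\|$. Since $\|R_\kappa\|$ is continuous and strictly decreasing, this means $\kappa>\kappa_*$.

**(iv) The bounds.** For $0<\kappa<1$, the kernel of $\kappa g_\kappa$ exceeds that of $g_1$ off the diagonal. In Fourier space, on the other hand, $\kappa^2/(\kappa^2+v^2)<1/(1+v^2)$ for $v\ne0$. Testing these two inequalities on the leading eigenfunctions of $R_1$ and $R_\kappa$, respectively, gives

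$$
\frac{\|R_1\|}\kappa<\|R_\kappa\|<\frac{\|R_1\|}{\kappa^2}.
$$

At $\kappa=\kappa_*$ this reads $1/\kappa_*<2<1/\kappa_*^2$, which proves Result 3.

The upper bound cannot be improved. Take $V=(\ell^2+m_g^2)^{-1}-(\ell^2+\Lambda^2)^{-1}$ and let $\Lambda/m_g\to\infty$. Then $U\le1/4\pi^2$, and $U$ approaches this value on intervals of increasing length. Hence $\|R_\kappa\|\to1/(4\pi^2\kappa^2)$ and $\kappa_*\to1/\sqrt2$.

## 5 Summary

The vertex dependence of the twist-3 zero mode found in Ref. [3] is described exactly by Eq. (9). The zero mode is a tadpole of the vertex at infinite virtuality of the other constituent, and it vanishes for the symmetric product ansatz.

For vertices generated by the Feynman-gauge ladder equation, we proved the representation (5) for every pseudoscalar solution below twice the critical coupling, with arbitrary positive quark masses. The finite-range kernels (13) produce no zero mode on their own. A contact term produces the state-independent weights (14). In the massless limit the pure ladder DA is never flat, and its end-point exponent lies between $1/2$ and $1/\sqrt2$.

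These results concern constant quark masses and an operator without a Wilson line. They do not contradict the flat asymptotic DA of QCD [15], and they do not cover the dressed Landau-gauge calculations of Ref. [8]. Extending them to that setting requires dressed propagators and the tensor part of the vertex.
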